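# Untwisting information from the fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The untwisting number $tu(K)$ is the least number of null-homologous full twists needed to untie a knot $K$. Each twist changes the $r$-fold cyclic branched cover by surgery on $r$ curves, so that cover has Dehn surgery number at most $r\cdot tu(K)$. We show that this form of the Montesinos trick is sharp for every $r$ and every value of $tu$. Equality occurs for knots with Alexander polynomial one, and is detected by the weight of the fundamental group of the cover. In particular, there are knots of untwisting number one whose branched double cover is not surgery on any knot in $S^3$, which answers a question of İnce. We also show that the Ma–Qiu index of a knot is exactly the smallest untwisting number of a knot that dominates it.

## 1 Introduction

The unknotting number $u(K)$ counts the crossing changes needed to untie a knot $K$. One obtains a smaller invariant by allowing a full twist on any even number of parallel strands, half of which run in each direction. This move was studied by Mathieu and Domergue [MD88] and Livingston [Liv02]. The least number of such twists needed to untie $K$ is the *untwisting number* $tu(K)$ of İnce [Inc16a].

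Many obstructions to unknotting begin with the *Montesinos trick* [Mon75]: if $u(K)=1$, then the branched double cover $\Sigma_2(K)$ is half-integer surgery on a knot in $S^3$. İnce showed that this conclusion can fail when $tu(K)=1$. The question was left open whether $\Sigma_2(K)$ must at least be surgery on some knot [Inc16b, end of Section 3].

Write $\Sigma_r(K)$ for the $r$-fold cyclic branched cover. The *Dehn surgery number* $S_D(Y)$ is the least number of components of a link in $S^3$ with a rational surgery giving $Y$. The *weight* $w(\pi)$ of a group $\pi$ is its least number of normal generators. Lifting the twisting circles gives

$$w(\pi_1\Sigma_r(K))\;\le\; S_D(\Sigma_r(K))\;\le\; r\cdot tu(K). \tag{1.1}$$

İnce's question asks whether the right side can be improved in the first case, $r=2$ and $tu=1$. We show that it cannot be improved in any case.

**Theorem 1.1.** *Let $n\ge1$, and let $D$ be a finite nonempty set of integers greater than one. There are infinitely many knots $K$ with Alexander polynomial one such that $tu(K)=n$ and*

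$$w(\pi_1\Sigma_r(K))=S_D(\Sigma_r(K))=rn\qquad\text{for every } r\in D.$$

**Corollary 1.2.** *There are infinitely many knots $K$ with $tu(K)=1$ for which $\Sigma_2(K)$ is an integer homology sphere that is not surgery on any knot in $S^3$.*

All the covers in Theorem 1.1 are homology spheres, and the knots have algebraic unknotting number zero. When $2\in D$, the classical Montesinos trick also gives $u(K)\ge 2n$.

The proof has a geometric half and an algebraic half. The geometric half, in Section 3, turns normal generators of a group into twists on a knot. It also determines how much a quotient of the knot group can say about $tu$.

Let $G(K)$ be the knot group and $E(K)$ the exterior. The *Ma–Qiu index* $a(K)$ is the least number of elements whose normal closure in $G(K)$ is the commutator subgroup [MQ06]. We say that $K$ *1-dominates* $J$ if there is a degree one map $E(K)\to E(J)$ that restricts to a homeomorphism of boundaries.

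**Theorem 1.3.** *For every knot $J$,*

$$a(J)=\min\{tu(K): K\text{ 1-dominates }J\}=\min\{tu(K): G(K)\text{ surjects onto }G(J)\}.$$

Thus the Ma–Qiu index is the best lower bound for $tu$ among those that do not increase under epimorphisms of knot groups.

The algebraic half, in Section 4, supplies groups for which the count in (1.1) is exact.

**Theorem 1.4.** *For all $n\ge1$ and $r\ge2$ there are a finitely generated perfect group $P$ and an automorphism $\tau$ of $P$ with $\tau^r=1$ such that:*

1. *the elements $p\,\tau(p)^{-1}$, for $p\in P$, normally generate $P$;*
2. *the $\tau$-orbits of some $n$ elements normally generate $P$;*
3. *$w(P)=rn$.*

Homology spheres of arbitrarily large Dehn surgery number were found by Daemi, Liu and Miller Eismeier using instanton homology [DLM26]. Chen and Lodha gave the first finitely generated perfect groups, and homology sphere groups, of weight greater than one [CL25]. For Theorem 1.1 a large weight is not enough. The weight must be exactly $r$ times the number of orbits in (2), and those orbits must be realized by twists on a knot in $S^3$. Related upper bounds for local moves and for branched covers of 2-knots appear in [Ito25] and [Jab26].

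Section 3 builds on the constructions of homomorphs of knot groups by González-Acuña [GA75], Johnson [Joh80], and Johnson and Livingston [JL89]. The use of a Borsuk–Ulam argument to bound weight goes back to Howie [How02]. Our choice of a torsion Euler class was suggested by the role of $w_3$ in [DLM26], and by the topological bounds on generators of Azumaya algebras in [FRW22]. The groups $P$ are analogues, over rings of continuous functions, of Voronetsky's locally isotropic elementary groups [Vor23].

The knots in Theorem 1.1 depend on $D$, and we do not show that they can be chosen hyperbolic. Our methods also leave open the older problem of whether $u$ or $tu$ must grow with the number of prime summands.

**Convention.** Manifolds are smooth and oriented, and homology has integer coefficients unless stated otherwise. We write $[g,h]=ghg^{-1}h^{-1}$, $\Gamma'=[\Gamma,\Gamma]$, and $\Lambda=\mathbb Z[t^{\pm1}]$.

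## 2 Preliminaries

### 2.1 Twisting as surgery

A null-homologous full twist on $K$ is $\pm1$-surgery on an unknot $c$ with $\operatorname{lk}(c,K)=0$. The core of the surgery is an unknot $c^*$, and $\mp1$-surgery on $c^*$ undoes the twist. Surgery with coefficients $\pm1$ on an $n$-component unlink, each component of which has linking number zero with $K$, is a sequence of $n$ twists.

A crossing change is the special case in which $c$ is a *crossing circle*. This is the boundary of a thin disk around an arc with its ends on $K$, meeting $K$ in two points of opposite sign.

### 2.2 The Ma–Qiu index

For a group $\Gamma$, let $a(\Gamma)$ be the least number of normal generators of $\Gamma'$ in $\Gamma$. This number does not increase on passing to a quotient.

**Lemma 2.1.** *For every knot, $a(K)\le tu(K)$.*

*Proof.* Suppose $K_1$ is obtained from $K$ by a twist on $c$. The groups $G(K)/\langle\!\langle c\rangle\!\rangle$ and $G(K_1)/\langle\!\langle c^*\rangle\!\rangle$ are isomorphic, since both are obtained from the group of $K\cup c$ by killing the peripheral subgroup of $c$. As $c\in G(K)'$, we get $a(K)\le a(K_1)+1$. The unknot has index zero. ∎

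### 2.3 Cyclic branched covers

**Lemma 2.2.** *The inequalities (1.1) hold.*

*Proof.* A twisting circle lifts to $r$ disjoint circles in $\Sigma_r(K)$, and the twist changes $\Sigma_r(K)$ by surgery on them. Every cyclic branched cover of the unknot is $S^3$. By general position, successive surgeries can be performed on a single link, which gives the second inequality. The first holds because the meridians of a link in $S^3$ normally generate its group. ∎

Given an automorphism $\tau$ of a group $P$, we write $P\rtimes_\tau\mathbb Z$ for the semidirect product, with generator $t$ of $\mathbb Z$ satisfying $tpt^{-1}=\tau(p)$.

**Lemma 2.3.** *Suppose $\tau^r=1$ and that $G(K)$ surjects onto $P\rtimes_\tau\mathbb Z$, with a meridian $\mu$ mapping to $t$. Then $\pi_1\Sigma_r(K)$ surjects onto $P$.*

*Proof.* The group $\pi_1\Sigma_r(K)$ is the kernel of $G(K)\to\mathbb Z/r$ modulo the normal closure of $\mu^r$. That kernel maps onto $P\times\langle t^r\rangle$. Projection to $P$ kills $\mu^r$. ∎

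## 3 Twists from normal generators

**Theorem 3.1.** *Let $K_0$ be a knot with meridian $\mu$, and let $\rho\colon G(K_0)\to\Gamma$ be an epimorphism with $a(\Gamma)\le n$. Then there is a knot $K$ with the following properties.*

1. *$tu(K)\le n$.*
2. *$E(K)$ is obtained from $E(K_0)$ by surgery on a link whose components lie in $\ker\rho$.*
3. *There is an epimorphism $G(K)\to\Gamma$ taking a meridian to $\rho(\mu)$.*

*If $\Delta_{K_0}=1$, then $K$ can be chosen with $\Delta_K=1$.*

*Proof.* Let $z_1,\dots,z_n$ normally generate $\Gamma'$.

**Step 1: twisting along the normal generators.** Choose a link $C=C_1\cup\dots\cup C_n$ in $E(K_0)$ such that $\operatorname{lk}(C_j,K_0)=0$ and $\rho(C_j)$ is conjugate to $z_j$. Crossing changes of $C$ are homotopies in $E(K_0)$, so we may assume that $C$ is an unlink in $S^3$.

Let $M$ be the exterior of $K_0\cup C$. Let $\mu_j$ and $\lambda_j$ be the meridian and Seifert longitude of $C_j$, and put $\sigma_j=\mu_j\lambda_j$. We also write $\rho$ for the induced epimorphism $\pi_1M\to\Gamma$. It kills $\mu_j$ and sends $\sigma_j$ to a conjugate of $z_j$.

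Filling $M$ along the $\sigma_j$ gives the exterior of a knot $K_1\subset S^3$. The cores form an unlink $C^*$ with meridians $\sigma_j$, whose components have linking number zero with $K_1$. Filling along the $\mu_j$ instead is $-1$-surgery on $C^*$.

Let $\pi^0\subset\pi_1M$ be the subgroup of loops having linking number zero with $K_1$, or equivalently with $K_0$. Let $N\subset\pi^0$ be the normal closure of the $\sigma_j$ in $\pi_1M$. Then

$$\rho(N)=\Gamma'=\rho(\pi^0). \tag{3.1}$$

**Step 2: untying $K_1$ inside the kernel.** Choose disjoint arcs $\alpha_1,\dots,\alpha_l$, missing $C^*$, such that crossing changes along them untie $K_1$. Close up $\alpha_i$ along the boundary of a neighborhood of $K_1$ to get a loop $g_i\in\pi^0$. The crossing circle $d_i$ of $\alpha_i$ represents $[\mu,g_i]$, up to conjugacy and inversion.

Push a finger of $\alpha_i$ along a path in $M$ and then across $C_j^*$. This multiplies $g_i$ by a conjugate of $\sigma_j^{\pm1}$, and every conjugate can be obtained. It does not change the isotopy class of the system of arcs in $(S^3,K_1)$. We can therefore multiply each $g_i$ by any element of $N$. By (3.1), we may arrange that $\rho(g_i)=1$. Then $\rho(d_i)=1$.

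**Step 3: twisting back.** Let $M'$ be obtained from $M$ by the $\pm1$-surgeries on the $d_i$ that perform the crossing changes. The meridian and the longitude of each $d_i$ map trivially to $\Gamma$. Hence $\rho$ induces an epimorphism $\pi_1M'\to\Gamma$, which still kills the $\mu_j$.

The crossing disks miss $C^*$. So $M'$ is the exterior of $U\cup C^*$, where $U$ is an unknot and $C^*$ is still an unlink, with unchanged framings and linking numbers. Filling $M'$ along the $\mu_j$ gives the exterior of a knot $K$ obtained from $U$ by $n$ null-homologous twists. The same filling is $E(K_0)$ surgered along the $d_i$. This proves (1), (2) and (3).

**Step 4: the Alexander polynomial.** Suppose $\Delta_{K_0}=1$. Then $G(K_0)'$ is perfect, and so is $\Gamma'$. We refine the choices in Steps 1 and 2. A tilde will denote an infinite cyclic cover, or a lift to it.

The cover $\widetilde E(K_0)$ has $H_1=H_2=0$. Hence $H_1(\widetilde M)$ is the free $\Lambda$-module on the $\tilde\mu_j$, and

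$$\tilde\lambda_j=\sum_k L_{jk}(t)\,\tilde\mu_k .$$

Here $L$ is the equivariant linking matrix of $C$. It is Hermitian, and $L(1)=0$ because $C$ is an unlink with Seifert framings.

We first arrange that $L=0$. Take two arcs from $C_j$ to $C_k$ that are parallel in $S^3-C$, and make opposite crossing changes of $C$ along them. This preserves both the link type of $C$ in $S^3$ and the homotopy classes of its components in $E(K_0)$. By first passing the arcs through $K_0$, we can choose their winding numbers around $K_0$ freely.

In this way we can change $L_{jk}$ by $\pm(t^s-1)$ for $j\neq k$, with the conjugate change in $L_{kj}$. We can also change $L_{jj}$ by $\pm(t^s+t^{-s}-2)$. These changes generate all Hermitian matrices that vanish at $t=1$, so we may assume $L=0$.

Now $\tilde\sigma_j=\tilde\mu_j$ in $H_1(\widetilde M)$, so $N$ surjects onto $H_1(\widetilde M)$. The subgroup $[N,N]$ is trivial in this homology group, and it maps onto $\Gamma'$ because $\Gamma'$ is perfect. Therefore

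$$N\longrightarrow \Gamma'\times H_1(\widetilde M)$$

is onto. In Step 2 we may thus require also that $g_i\in[\pi^0,\pi^0]$. All lifts of the $d_i$ are then null-homologous in $\widetilde M$.

Each $\tilde\lambda_j$ bounds a compact surface in $\widetilde M$, and this surface has intersection number zero with every lift of every $d_i$. After tubing it is disjoint from those lifts. So $\tilde\lambda_j=0$ in $H_1(\widetilde{M'})$, and $\tilde\mu_j=\tilde\sigma_j$ there. It follows that

$$H_1(\widetilde E(K))=H_1(\widetilde{M'})/\langle\tilde\mu_j\rangle_\Lambda=H_1(\widetilde{M'})/\langle\tilde\sigma_j\rangle_\Lambda=H_1(\widetilde E(U))=0 .$$

Hence $\Delta_K=1$. ∎

*Proof of Theorem 1.3.* If $G(K)$ surjects onto $G(J)$, then $a(J)\le a(K)\le tu(K)$ by Lemma 2.1. A degree one map is surjective on fundamental groups. It therefore suffices to find a knot $K$ that 1-dominates $J$ and has $tu(K)\le a(J)$.

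Apply Theorem 3.1 with $K_0=J$ and $\rho$ the identity. The surgery curves are null-homotopic in $E(J)$. Since $E(J)$ is aspherical, the inclusion of their exterior into $E(J)$ extends over the new solid tori, as in [BW96]. The resulting map $E(K)\to E(J)$ is the identity on the boundary, so it has degree one. ∎

To apply Theorem 3.1 we need a knot $K_0$ to start from. The following is the construction of [GA75, Joh80], with the words chosen to control the Alexander polynomial.

**Lemma 3.2.** *Let $\Gamma=P\rtimes_\tau\mathbb Z$, where $P$ is finitely generated and perfect, and suppose $t$ normally generates $\Gamma$. Then there are a knot $K_0$ with $\Delta_{K_0}=1$ and an epimorphism $G(K_0)\to\Gamma$ taking a meridian to $t$.*

*Proof.* The group $\Gamma$ is generated by $t$ and finitely many conjugates $p_itp_i^{-1}$, with $p_i\in P$ and $1\le i\le s$. Map the free group $F=\langle t_0,\dots,t_s\rangle$ onto these generators, with $t_0\mapsto t$. The subgroup $F^0$ of words with total exponent zero maps onto $P$. So does $[F^0,F^0]$, since $P$ is perfect. Choose $v_i\in[F^0,F^0]$ mapping to $p_i$.

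Join the components of an $(s+1)$-component unlink by $s$ bands that follow the words $v_i$. The result is a ribbon knot $K_0$, whose group surjects onto the group of the ribbon disk,

$$\langle\, t_0,\dots,t_s\mid t_i=v_it_0v_i^{-1},\ 1\le i\le s\,\rangle .$$

This group surjects onto $\Gamma$.

The module $F^0/[F^0,F^0]$ is generated over $\Lambda$ by the elements $t_it_0^{-1}$. In this module the relators are equal to these same elements. So the disk has trivial Alexander module, and the Fox–Milnor factorization [FM66] gives $\Delta_{K_0}=1$. ∎

## 4 A Borsuk–Ulam obstruction to normal generation

In this section we prove Theorem 1.4. Fix $n\ge1$ and $r\ge2$. The group $P$ will consist of equivariant matrix-valued functions on a space $X$. We choose $X$ so that any $rn-1$ such functions are simultaneously scalar at some point.

### 4.1 The space $X$

Let $\omega=e^{2\pi i/3}$. Let $A=\operatorname{diag}(1,\omega,\omega^2)$, and let $B$ be the permutation matrix of a 3-cycle. These matrices commute up to a scalar. Conjugation by them therefore defines an action of $E=(\mathbb Z/3)^2$ on $SL_3(\mathbb C)$ and on the space $V$ of traceless $3\times3$ matrices.

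The space $V$ has real dimension $16$. The eight matrices $A^aB^b$ with $(a,b)\ne(0,0)$ form a basis of eigenvectors, affording the eight nontrivial characters of $E$. The mod 3 Euler class

$$e(V)\in H^{16}(BE;\mathbb F_3)$$

is thus the product of the eight nonzero linear forms in the polynomial subring $\mathbb F_3[y_1,y_2]$ of $H^*(BE;\mathbb F_3)$. In particular, all its powers are nonzero.

Let $\tau$ generate $\mathbb Z/r$, and put $d=16(rn-1)$. Let $X$ be the join of $d+1$ copies of the finite group $E\times\mathbb Z/r$. This is a $(d-1)$-connected finite complex of dimension $d$, on which $E\times\mathbb Z/r$ acts freely. An *$E$-map* is a continuous $E$-equivariant map.

**Lemma 4.1.**

1. *Every $E$-map $X\to V^{rn-1}$ has a zero.*
2. *There are $E$-maps $v_1,\dots,v_n\colon X\to V$ such that for every $x\in X$ some $v_j(\tau^lx)$ is nonzero.*

*Proof.* (1) Such a map is a section of the bundle $X\times_EV^{rn-1}$ over $X/E$. The mod 3 Euler class of this bundle is the image of $e(V)^{rn-1}$ under

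$$H^d(BE;\mathbb F_3)\to H^d(X/E;\mathbb F_3).$$

This homomorphism is injective because $X$ is $(d-1)$-connected. So the Euler class is nonzero, and every section vanishes somewhere.

(2) Let $E$ act diagonally on $(V^r)^n$, and let $\tau$ cyclically permute the coordinates of each $V^r$. The unit sphere of this representation has dimension $16rn-1\geq d$. Since $X$ is free and $d$-dimensional, an equivariant map from $X$ to this sphere can be built cell by cell. Let $v_j$ be the first coordinate of its $j$th block. The other coordinates of that block are the functions $v_j(\tau^lx)$. ∎

### 4.2 Elementary matrices

Give $X$ an invariant metric. Choose $\eta>0$ such that every nontrivial element of $E\times\mathbb Z/r$ moves every point by at least $\eta$. Call a set *small* if its diameter is less than $\eta/2$. If two small sets meet, then each is disjoint from every nontrivial translate of the other.

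Fix a finite partition of unity $\{\varphi_i\}$ on $X$ that is permuted by $\tau$ and has small supports $S_i$. Write $i\sim j$ when $S_i\cap S_j\neq\emptyset$.

Let $\mathcal G$ be the group of $E$-maps $X\to SL_3(\mathbb C)$ under pointwise multiplication. The generator $\tau$ acts on $\mathcal G$ by $(\tau g)(x)=g(\tau^{-1}x)$. Let $C(X)$ be the ring of continuous complex functions on $X$, and let $I_{ab}$ denote the matrix units.

For $f\in C(X)$ and $a\ne b$, define $x_{ab}(\varphi_if)\in\mathcal G$ to be the unique element that

- equals $1+\varphi_if\,I_{ab}$ on $S_i$, and
- equals $1$ outside $E\cdot S_i$.

It is additive in $f$. If $j\sim i$, then $x_{ab}(\varphi_jf)$ equals $1+\varphi_jfI_{ab}$ on all of $S_i$. Also $\sum_{j\sim i}\varphi_j=1$ on $S_i$. For distinct $a,b,c$ we therefore have

$$x_{ac}(\varphi_ifg)=\prod_{j\sim i}\big[x_{ab}(\varphi_if),\,x_{bc}(\varphi_jg)\big]. \tag{4.1}$$

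Indeed, the two sides agree on $S_i$ by the usual commutator formula, and both are trivial outside $E\cdot S_i$.

For a $\tau$-invariant unital subring $R\subset C(X)$, let $P_R$ be the group generated by all $x_{ab}(\varphi_if)$ with $f\in R$. It is invariant under $\tau$. Put $P_\infty=P_{C(X)}$. This is the directed union of the groups $P_R$ with $R$ finitely generated.

**Lemma 4.2.** *The group $P_R$ is perfect, and it is normally generated by the finitely many elements $x_{ab}(\varphi_i)$. If $R$ is a finitely generated ring, then $P_R$ is a finitely generated group.*

*Proof.* Taking $f=1$ in (4.1) proves the first two statements. Let $T\ni 1$ be a finite set of ring generators of $R$. Apply (4.1) inductively on the length of a monomial in $T$, and then use additivity. This shows that the elements $x_{ab}(\varphi_is)$ with $s\in T$ generate $P_R$. ∎

We use the following case of Klingenberg's description of normal subgroups [Kli61]. *If $\mathcal O$ is a commutative local ring, then a normal subgroup of $SL_3(\mathcal O)$ containing a matrix that is not scalar modulo the maximal ideal is all of $SL_3(\mathcal O)$.*

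**Lemma 4.3.** *Let $N$ be a normal subgroup of $P_\infty$. Suppose that for every $x\in X$ there is a $g\in N$ such that $g(x)$ is not scalar. Then $N=P_\infty$.*

*Proof.* Fix $x$, and let $\mathcal O_x$ be the local ring of germs of continuous functions at $x$. Choose $i$ with $\varphi_i(x)>0$. Every germ is then represented by some $\varphi_if$. Elementary matrices generate $SL_3$ of a local ring, so taking germs maps $P_\infty$ onto $SL_3(\mathcal O_x)$. By Klingenberg's theorem, $N$ also maps onto it.

Hence there are a neighborhood $W$ of $x$ and elements $h_{ab}\in N$, for all $a\neq b$, equal to $1+I_{ab}$ on $W$. If $\psi\in C(X)$ is supported in $W$, then for every $k$ and all distinct $a,b,c$,

$$x_{ac}(\varphi_k\psi)=[h_{ab},\,x_{bc}(\varphi_k\psi)]\in N .$$

Cover $X$ by finitely many such sets $W$, and let $\psi$ run over a subordinate partition of unity. By additivity, every $x_{ac}(\varphi_k)$ lies in $N$. Lemma 4.2 now gives $N=P_\infty$. ∎

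**Lemma 4.4.** *For every $E$-map $v\colon X\to V$ there are elements $z_\varepsilon\in P_\infty$ such that $z_\varepsilon=1+9\varepsilon v+O(\varepsilon^2)$, uniformly on $X$, as $\varepsilon\to0$.*

*Proof.* The element $\prod_{j\sim i}x_{ab}(\varphi_j)$ equals $1+I_{ab}$ on $S_i$. So for each $\gamma\in SL_3(\mathbb Z)$, some element of $P_\infty$ is constantly $\gamma$ on $S_i$.

Let $Y=\gamma I_{ab}\gamma^{-1}$. Conjugating $x_{ab}(\varphi_if)$ by such an element gives $u_i(Y,f)\in P_\infty$, which equals $1+\varphi_ifY$ on $S_i$ and $1$ outside $E\cdot S_i$.

The matrices $Y$ of this form span $V$, because

$$(1+I_{ba})I_{ab}(1-I_{ba})=I_{ab}-I_{ba}+I_{bb}-I_{aa}.$$

Choose a basis $Y_1,\dots,Y_8$ among them, and write $v=\sum_sf_sY_s$. In any fixed order, put

$$z_\varepsilon=\prod_{i,s}u_i(Y_s,\varepsilon f_s).$$

At a point $x$, the coefficient of $\varepsilon$ in this product is

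$$\sum_{e\in E}\sum_i\varphi_i(e^{-1}x)\;e\cdot v(e^{-1}x)=9v(x). \qquad ∎$$

### 4.3 Proof of Theorem 1.4

Apply Lemma 4.4 to the maps $v_j$ of Lemma 4.1(2). By compactness, $\max_{j,l}|v_j(\tau^lx)|$ has a positive lower bound on $X$. For small $\varepsilon$ we therefore obtain $z_1,\dots,z_n\in P_\infty$ such that, at each point of $X$, some $\tau^l(z_j)$ is not scalar. By Lemma 4.3, the elements $\tau^l(z_j)$ normally generate $P_\infty$.

Next let $p_i=x_{12}(\varphi_i)$. Since $r\ge2$, the set $E\cdot\tau S_i$ is disjoint from $S_i$. So $p_i\,\tau(p_i)^{-1}$ is not scalar at any point where $\varphi_i>0$. By Lemma 4.3, these elements also normally generate $P_\infty$.

Write each $x_{ab}(\varphi_i)$ in two ways:

- as a product of conjugates of the $\tau^l(z_j)^{\pm1}$;
- as a product of conjugates of the $(p_k\,\tau(p_k)^{-1})^{\pm1}$.

Only finitely many elements of $P_\infty$ occur in these expressions. Choose a finitely generated $\tau$-invariant ring $R$ such that $P=P_R$ contains all of them, together with the $z_j$. By Lemma 4.2, the group $P$ is finitely generated and perfect, and it satisfies (1) and (2). In particular, $w(P)\le rn$.

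For the reverse inequality, take any $g_1,\dots,g_{rn-1}\in P$. Their traceless parts $g_k-\frac13\operatorname{tr}(g_k)$ form an $E$-map $X\to V^{rn-1}$. By Lemma 4.1(1), all the $g_k$ are scalar at some point $x$. The elements of $P$ that are scalar at $x$ form a normal subgroup. It is proper, because it omits $x_{12}(\varphi_i)$ whenever $\varphi_i(x)>0$. So the $g_k$ do not normally generate $P$, and $w(P)=rn$. ∎

## 5 Sharpness of the Montesinos trick for twists

Call a pair $(P,\tau)$ *$n$-admissible* if $P$ is a finitely generated perfect group and $\tau$ is an automorphism satisfying (1) and (2) of Theorem 1.4. Here $\tau$ need not have finite order.

For such a pair, let $\Gamma=P\rtimes_\tau\mathbb Z$. Then $\Gamma'=P$, and condition (2) says that $a(\Gamma)\le n$. Since $[p,t]=p\,\tau(p)^{-1}$, condition (1) implies that $t$ normally generates $\Gamma$.

**Lemma 5.1.** *A finite direct product of $n$-admissible pairs is $n$-admissible.*

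*Proof.* Condition (1) can be checked one factor at a time. For (2), let $z_j$ be the tuple whose coordinate in the factor $P_k$ is the $j$th chosen element $z_{j,k}$ of that factor. Let $N$ be the normal closure of the orbits of the $z_j$.

For $p\in P_k$, the subgroup $N$ contains $[\tau^l(z_j),p]=[\tau^l(z_{j,k}),p]$. Thus $P_k/(N\cap P_k)$ is normally generated by central elements, so it is abelian. It is also perfect, and hence trivial. ∎

*Proof of Theorem 1.1.* For $r\in D$, let $(P_r,\tau_r)$ be the pair given by Theorem 1.4. The alternating group $A_5$, with conjugation by a nontrivial element, is also $n$-admissible. For $m\ge0$, put

$$P=A_5^m\times\prod_{r\in D}P_r ,$$

with the product automorphism $\tau$, and let $\Gamma=P\rtimes_\tau\mathbb Z$.

By Lemmas 5.1 and 3.2, the group $\Gamma$ is a quotient of the group of a knot with Alexander polynomial one, with a meridian mapping to $t$. Theorem 3.1 gives a knot $K$ with $\Delta_K=1$ and $tu(K)\le n$ whose group surjects onto $\Gamma$, again with a meridian mapping to $t$.

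For each $r\in D$, the group $\Gamma$ surjects onto $P_r\rtimes_{\tau_r}\mathbb Z$. So $\pi_1\Sigma_r(K)$ surjects onto $P_r$, by Lemma 2.3. Combining this with (1.1) gives

$$rn=w(P_r)\le w(\pi_1\Sigma_r(K))\le S_D(\Sigma_r(K))\le r\cdot tu(K)\le rn .$$

Equality holds throughout.

Finally, $\tau$ acts on $A_5^m$ by an inner automorphism, so $G(K)$ surjects onto $A_5^m$. It therefore has at least $m$ distinct homomorphisms to $A_5$. A fixed knot group has only finitely many. Letting $m$ grow produces infinitely many distinct knots. ∎

Corollary 1.2 is the case $n=1$ and $D=\{2\}$.

**Example 5.2.** If the Alexander polynomial is not prescribed, İnce's question can be answered with a much smaller group. Let

$$P=\langle a\mid a^3\rangle*\langle b\mid b^5\rangle*\langle c\mid c^7\rangle ,$$

and let $\tau$ invert $a$, $b$ and $c$. Then $\Gamma=P\rtimes_\tau\mathbb Z$ has $\Gamma'=P$. It is a quotient of the group of $T_{2,3}\#T_{2,5}\#T_{2,7}$, with a meridian mapping to $t$.

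The relations $abc=1$ and $a^{-1}b^{-1}c^{-1}=1$ force $ab=ba$, and then kill $P$ because the orders are coprime. So $a(\Gamma)=1$, as also observed in [Jab26, Theorem E]. By Theorem 3.1 and Lemma 2.3, there is a knot with $tu(K)\le1$ such that $\pi_1\Sigma_2(K)$ surjects onto $P$.

Howie proved that a free product of three nontrivial cyclic groups has weight greater than one [How02]. Hence $tu(K)=1$, and $\Sigma_2(K)$ is not surgery on a knot.

**Question 5.3.** Is there a single nontrivial knot for which equality holds in (1.1) for every $r$? Can $w(\pi_1\Sigma_r(K))$ grow linearly in $r$?
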